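\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\HT}{\mathcal H^{\mathbb T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\wds}{\stackrel{w}{\ll}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Orthogonal martingales: a short proof]
{A short proof of the sharp inequality for orthogonal martingales in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
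Let $M$, $N$ be orthogonal martingales in a Banach space $X$, with $N$ weakly
differentially subordinate to $M$. Os\k{e}kowski and Yaroslavtsev showed that for
continuous convex $\Phi,\Psi:X\to\R_+$, the best constant in
$$\E\Psi(N_t)\leq C\,\E\Phi(M_t),\qquad t\geq 0,$$
is the $\Phi,\Psi$-norm of the periodic Hilbert transform. We give a short,
self-contained proof. One trace identity replaces the time-change, the Brownian
representation and the spectral decomposition of the original argument, and no
theorem on plurisubharmonic functions is quoted. We also correct the formulation
for local martingales, and show that $\Phi$ need not be convex.
\end{abstract}

\keywords{Orthogonal martingales, weak differential subordination, periodic Hilbert
transform, plurisubharmonic functions, analytic discs}
\subjclass[2020]{60G44, 44A15. Secondary: 60B11, 32U05, 46B09}

\maketitle
\tableofcontents

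\section{Introduction}

This paper concerns the principle that conjugate functions and orthogonal martingales
obey the same convex inequalities. The analytic side of the principle is classical. If
$f$ is a real trigonometric polynomial on the unit circle $\T$, then its periodic
Hilbert transform $\HT f$ is the real function of mean zero for which $f+i\HT f$
extends analytically to the disc. M.~Riesz \cite{Riesz} proved that $\HT$ is bounded
on $L^p$ for $1<p<\infty$, and the norm was computed by Pichorides \cite{Pic} and by
Cole. For functions with values in a Banach space $X$, the boundedness is equivalent
to the UMD property of $X$, by the theorems of Burkholder \cite{Burk} and
Bourgain \cite{Bour}.

On the probabilistic side, Ba\~nuelos and Wang \cite{BW95} found that the
Pichorides--Cole constant is also optimal for real orthogonal martingales under
differential subordination; a dual proof has recently been given by Ba\~nuelos and
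Os\k{e}kowski \cite{BO}. In the vector setting, Geiss, Montgomery-Smith and Saksman
\cite{GMS} identified the $L^p$-norm of the Hilbert transform with that of the
transform of stochastic integrals which rotates a planar Brownian motion by a right
angle. The general result is due to Os\k{e}kowski and Yaroslavtsev
\cite[Theorem 3.1]{OY}: for continuous convex $\Phi,\Psi:X\to\R_+$, the estimates
\begin{equation}\label{eq:intro}
 \int_\T\Psi(\HT f)\leq C\int_\T\Phi(f)
 \qquad\text{and}\qquad
 \E\Psi(N_t)\leq C\,\E\Phi(M_t)
\end{equation}
have the same best constant. Here $M$, $N$ range over orthogonal $X$-valued
martingales such that $N$ is weakly differentially subordinate to $M$. We know of no
proof in this generality other than the original one; the same method is applied to a
smaller class of martingales in \cite{Y}.

Our goal is a simpler proof. We keep the outline of \cite{OY}, which goes back to
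\cite{Pic,BW95}: It\^o's formula is applied to a plurisubharmonic function which is
concave in the imaginary variable. The simplification comes from two observations.

The first concerns the second-order term in It\^o's formula, which is the main
difficulty in \cite{OY}. There the martingales are time-changed, and their continuous
parts are represented as Brownian integrals on a larger probability space. The
integrands are then linked by an operator-valued process, whose skew-symmetric
compression is put into normal form in a random basis. We observe that if the bracket
of $N$ is replaced by that of $M$ in the matrix of continuous covariations of $(M,N)$,
the resulting matrix commutes with multiplication by $i$. This gives the sign of the
second-order term in one line, namely \eqref{eq:trace}, and none of those
constructions is needed.

The second observation is that one should replace $\Psi$ by a maximum of finitely many
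affine functions \emph{before} constructing the special function. In \cite{OY} this
function is obtained by referring to the argument of Hollenbeck, Kalton and Verbitsky
\cite{HKV}, and its regularity is studied with the help of potential theory. Our
replacement makes the problem finite-dimensional and $\Psi$ Lipschitz at the same
time. The special function is then given by the disc formula of Poletsky \cite{Pol}
and Bu and Schachermayer \cite{BS}. Its local boundedness is immediate, and all the
properties we need are proved in half a page.

One point about the formulation should be made at once. In \cite{OY} the second
inequality in \eqref{eq:intro} is stated for all \emph{local} martingales. Taken
literally, that statement is false, even for $X=\R$ (Remark \ref{rem:local}). We prove
the inequality as stated when $M$ is a martingale, and for every local martingale $M$
when $\E\Phi(M_t)$ is replaced by its supremum over stopping times bounded by $t$.

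\smallskip

The paper is organized as follows. Section \ref{sec:prelim} fixes the notation and
expresses the assumptions on $M$ and $N$ in terms of matrices. The theorem is stated
and proved in Section \ref{sec:main}. Section \ref{sec:appl}, which is not needed for
that proof, applies the method to nonconvex $\Phi$.

\section{Preliminaries}\label{sec:prelim}

Banach spaces are real and nonzero, and $0\cdot\infty=0$. For symmetric matrices,
$A\geq B$ means that $A-B$ is positive semidefinite. Recall that $\tr(AB)\geq0$ if
$A,B\geq0$.

\subsection{Periodic Hilbert transform}
Let $\mu$ be the normalized arc length on $\T$. The operator $\HT$ is the Fourier
multiplier with symbol $-i\operatorname{sgn}k$. A \emph{step function} $f:\T\to X$ is
a finite sum $\sum_k x_k\mathbf 1_{A_k}$, where $x_k\in X$ and the arcs $A_k$
partition $\T$. For such $f$ we put $\HT f=\HT_Xf=\sum_kx_k\HT\mathbf 1_{A_k}$. The
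operator $\HT$ is a contraction on $L^2(\T;\R^d)$.

Let $\mathcal P$ be the set of all polynomials $P:\C\to\C^d$ with $P(0)=0$. On $\T$ we
have
\begin{equation}\label{eq:conj}
 \HT(x+\re P)=\im P,\qquad x\in\R^d,\ P\in\mathcal P.
\end{equation}

\subsection{Quadratic variation and It\^o's formula}
Filtrations satisfy the usual conditions, and local martingales are c\`adl\`ag. As in
\cite{OY}, the covariation of real local martingales $m,n$ starts from
$[m,n]_0=m_0n_0$, and $[m]=[m,m]$. Recall that $\Delta[m,n]=\Delta m\,\Delta n$. The
continuous part of a process $A$ of finite variation is
$A^c_t=A_t-A_0-\sum_{0<s\leq t}\Delta A_s$. It is linear in $A$, and it is
nondecreasing if $A$ is.

For a local martingale $Z$ in a Euclidean space, let $[Z]^c$ be the matrix with entries
$[Z^j,Z^k]^c$. If $W$ is of class $C^2$, It\^o's formula
\cite[Theorems 26.4 and 26.7]{Kal} states that
\begin{equation}\label{eq:ito}
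\begin{split}
 W(Z_t)=W(Z_0)+R_t&+\frac12\int_0^t\tr\big(D^2W(Z_{s-})\ud[Z]^c_s\big)\\
 &+\sum_{0<s\leq t}\big(W(Z_s)-W(Z_{s-})-\nabla W(Z_{s-})\cdot\Delta Z_s\big),
\end{split}
\end{equation}
where $R_t=\int_{0+}^t\nabla W(Z_{s-})\cdot\mathrm dZ_s$ is a local martingale starting
from $0$.

\subsection{Weak differential subordination and orthogonal martingales}

\begin{definition}
Two $X$-valued local martingales $M$, $N$ are \emph{orthogonal} if for each
$x^*\in X^*$ the process $[\langle M,x^*\rangle,\langle N,x^*\rangle]$ vanishes almost
surely. We call $N$ \emph{weakly differentially subordinate} to $M$, and write
$N\wds M$, if for each $x^*\in X^*$ the process
$[\langle M,x^*\rangle]-[\langle N,x^*\rangle]$ is almost surely nonnegative and
nondecreasing.
\end{definition}

Let $\mathcal K$ be the set of real symmetric matrices, with $d\times d$ blocks, of the
form
\begin{equation}\label{eq:cone}
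 Q=\begin{pmatrix}a&b\\ b^\top&c\end{pmatrix},
 \qquad\text{where}\quad Q\geq0,\quad b^\top=-b,\quad c\leq a.
\end{equation}
The next lemma is all that we use about $M$ and $N$. Its first assertion is well known
(see \cite{BW96}).

\begin{lemma}\label{lem:cone}
Let $M$, $N$ be orthogonal $\R^d$-valued local martingales with $N\wds M$, and put
$Z=(M,N)$. Then, almost surely, $N$ is continuous and starts from $0$, and
$[Z]^c_t-[Z]^c_s\in\mathcal K$ for all $s\leq t$.
\end{lemma}

\begin{proof}
Outside one null set, the following holds for all $\xi\in\mathbb Q^d$, with
$m=\xi\cdot M$ and $n=\xi\cdot N$. We have $\Delta m\,\Delta n=0$ and
$|\Delta n|\leq|\Delta m|$, so $\Delta n=0$. In the same way $n_0=0$. Let $a,b,c$ be
the blocks of $Q=[Z]^c_t-[Z]^c_s$. Since $[m,n]^c=0$ and $[m]^c-[n]^c$ is
nondecreasing, we get $\xi^\top b\,\xi=0$ and $\xi^\top(a-c)\xi\geq0$. Hence
$b^\top=-b$ and $c\leq a$. Finally, $Q\geq0$ because $[w\cdot Z]^c$ is nondecreasing
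for all $w\in\mathbb Q^{2d}$.
\end{proof}

\subsection{Plurisubharmonic functions}
We identify $z=x+iy\in\C^d$ with $(x,y)\in\R^{2d}$, so that multiplication by $i$ has
the matrix $J=\left(\begin{smallmatrix}0&-I\\ I&0\end{smallmatrix}\right)$. A locally
bounded, upper semicontinuous function $W:\C^d\to\R$ is \emph{plurisubharmonic} if
\begin{equation}\label{eq:psh}
 W(z)\leq\int_\T W(z+\zeta w)\ud\mu(\zeta),\qquad z,w\in\C^d.
\end{equation}
If $W$ is of class $C^2$ and $S=D^2W(z)$, then Taylor's formula and the equality
$e^{i\theta}w=w\cos\theta+Jw\sin\theta$ give
$$\int_\T W(z+r\zeta w)\ud\mu(\zeta)=W(z)+\frac{r^2}{4}\,w^\top(S+J^\top SJ)w+o(r^2)
\qquad\text{as }r\to0.$$
So in this case \eqref{eq:psh} implies
\begin{equation}\label{eq:levi}
 S+J^\top SJ\geq0.
\end{equation}

\section{Main theorem}\label{sec:main}

Given continuous $\Phi,\Psi:X\to\R_+$, the \emph{$\Phi,\Psi$-norm}
$|\HT_X|_{\Phi,\Psi}$ is the least $C\geq 0$ such that
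$$\int_\T\Psi(\HT f)\ud\mu\leq C\int_\T\Phi(f)\ud\mu
\qquad\text{for all step functions }f:\T\to X.$$
It is infinite if there is no such $C$. We now state the theorem of Os\k{e}kowski and
Yaroslavtsev. Their assumption $\Psi(0)=0$ will not be needed.

\begin{theorem}\label{thm:main}
Suppose that $X$ is a separable Banach space, that $\Phi,\Psi:X\to\R_+$ are continuous
and convex, and that $C=|\HT_X|_{\Phi,\Psi}$ is finite. Then all orthogonal $X$-valued
local martingales $M$, $N$ with $N\wds M$ satisfy
\begin{equation}\label{eq:local}
 \E\Psi(N_t)\leq C\sup_{\tau\leq t}\E\Phi(M_\tau),\qquad t\geq0,
\end{equation}
where $\tau$ runs over stopping times. In particular, if $M$ is a martingale, or if
$\Phi(M)$ is a submartingale, then
\begin{equation}\label{eq:main}
 \E\Psi(N_t)\leq C\,\E\Phi(M_t),\qquad t\geq0.
\end{equation}
The constant $C$ cannot be decreased, even for bounded continuous martingales.
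\end{theorem}

The estimate \eqref{eq:main} follows from \eqref{eq:local} by optional sampling and
Jensen's inequality. For \eqref{eq:local} we need two facts. The first turns a bound
for $\HT$ into a special function on $\C^d$. The second shows that for a smooth
function of this kind, the last two terms in \eqref{eq:ito} are nonnegative.

The special function is the disc envelope of \cite{Pol,BS}. The substitution
$\eta\zeta^n$ used below is the standard way of attaching discs to a circle (see e.g.\
\cite{DF}), and a similar device appears in \cite{Bour}.

\begin{theorem}\label{thm:U}
Let $\phi:\R^d\to\R_+$ be continuous, let $\psi:\R^d\to\R_+$ be convex and
$L$-Lipschitz, and suppose that $|\HT_{\R^d}|_{\phi,\psi}\leq C<\infty$. Then there is
a plurisubharmonic function $U:\C^d\to\R$, concave in $y$, such that
\begin{equation}\label{eq:size}
 -L|y|\leq U(x+iy)\leq C\phi(x)-\psi(y),\qquad x,y\in\R^d.
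\end{equation}
\end{theorem}

\begin{proof}
Put $V(x+iy)=C\phi(x)-\psi(y)$ and
$$U=\inf_{P\in\mathcal P}V_P,\qquad\text{where}\quad
V_P(z)=\int_\T V(z+P(\zeta))\ud\mu(\zeta).$$
Each $V_P$ is continuous, and concave in $y$. So $U$ is upper semicontinuous, and
concave in $y$. The choice $P=0$ gives $U\leq V$. For the lower bound, take step
functions $f_n\to x+\re P$ uniformly on $\T$. Then $\HT f_n\to\im P$ in $L^2$ by
\eqref{eq:conj}. Since $\psi$ is Lipschitz, the inequality
$\int V(f_n+i\HT f_n)\ud\mu\geq0$ yields $V_P(x)\geq0$ in the limit, and hence
$V_P(x+iy)\geq-L|y|$. This proves \eqref{eq:size}.

It remains to check \eqref{eq:psh}. Let $P_1,P_2,\ldots$ be the elements of
$\mathcal P$ with coefficients in $(\mathbb Q+i\mathbb Q)^d$. They approximate each
$P\in\mathcal P$ uniformly on $\T$, so the functions $U_k=\min_{j\leq k}V_{P_j}$
decrease to $U$. Fix $z,w,k$, and partition $\T$ into Borel sets $A_1,\ldots,A_k$ such
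that $U_k(z+\zeta w)=V_{P_j}(z+\zeta w)$ for $\zeta\in A_j$. Let $h_{j,n}$ be the
Fej\'er mean of $\mathbf 1_{A_j}$ of order $n-1$. It is a linear combination of the
powers $\zeta^l$ with $|l|<n$, it takes values in $[0,1]$, and it tends to
$\mathbf 1_{A_j}$ almost everywhere. For each $\eta\in\T$, the function
$$\zeta\mapsto\zeta w+\sum_{j\leq k}h_{j,n}(\zeta)P_j(\eta\zeta^n)$$
contains only positive powers of $\zeta$, so it belongs to $\mathcal P$. Use it in the
definition of $U$ and average over $\eta$. By Fubini's theorem and the invariance of
$\mu$ under $\eta\mapsto\eta\zeta^n$,
$$U(z)\leq\int_\T\int_\T
V\Big(z+\zeta w+\sum_{j\leq k}h_{j,n}(\zeta)P_j(\eta)\Big)\ud\mu(\eta)\ud\mu(\zeta).$$
As $n\to\infty$, the right-hand side tends to $\int_\T U_k(z+\zeta w)\ud\mu(\zeta)$, by
bounded convergence. Letting $k\to\infty$ gives \eqref{eq:psh}.
\end{proof}

The following lemma is the heart of the argument. Its case $c=a$ is the computation
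behind the classical fact that plurisubharmonic functions of conformal martingales are
local submartingales (see \cite{Sch}, and also \cite{Kli}). The use of concavity in $y$
to obtain convexity in $x$, and to pass from $c$ to $a$, is taken from \cite{OY}. The
point here is that after this passage nothing has to be diagonalized.

\begin{lemma}\label{lem:trace}
Let $W\in C^2(\C^d)$ be plurisubharmonic and concave in $y$. Then $W$ is convex in $x$,
and $\tr(D^2W(z)\,Q)\geq0$ for all $z\in\C^d$ and $Q\in\mathcal K$.
\end{lemma}

\begin{proof}
Put $S=D^2W(z)$. The upper left block of \eqref{eq:levi} gives
$W_{xx}\geq-W_{yy}\geq0$. For $Q$ as in \eqref{eq:cone}, the matrix
$$\widetilde Q=Q+\begin{pmatrix}0&0\\0&a-c\end{pmatrix}
=\begin{pmatrix}a&b\\-b&a\end{pmatrix}$$
satisfies $\widetilde Q\geq0$ and $J\widetilde QJ^\top=\widetilde Q$. Therefore
$\tr(S\widetilde Q)=\tr(J^\top SJ\widetilde Q)$, and
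\begin{equation}\label{eq:trace}
 \tr(SQ)=\tfrac12\tr\big((S+J^\top SJ)\,\widetilde Q\big)+\tr\big((-W_{yy})(a-c)\big).
\end{equation}
Each trace on the right is that of a product of two positive semidefinite matrices.
\end{proof}

\begin{proof}[Proof of \eqref{eq:local}]
There are three steps.

\smallskip

\emph{Step 1. Reduction to $\R^d$.}
Let $(y_k)_{k\geq1}$ be dense in $X$. By the Hahn--Banach theorem, there are continuous
affine functions $\ell_k\leq\Psi$ with $\ell_k(y_k)=\Psi(y_k)$. For $y\in X$,
$$\ell_k(y)=2\ell_k(y_k)-\ell_k(2y_k-y)\geq2\Psi(y_k)-\Psi(2y_k-y),$$
and the last expression tends to $\Psi(y)$ as $y_k\to y$. Thus
$\Psi_n=\max\{0,\ell_1,\ldots,\ell_n\}$ increases to $\Psi$. By monotone convergence,
it suffices to estimate $\E\Psi_n(N_t)$ for a fixed $n$.

Choose linearly independent $x_1^*,\ldots,x_d^*\in X^*$ whose span contains the linear
parts of $\ell_1,\ldots,\ell_n$. Then $T=(x_1^*,\ldots,x_d^*)$ maps $X$ onto $\R^d$, and
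$\Psi_n=\psi\circ T$, where $\psi:\R^d\to\R_+$ is convex and Lipschitz with some
constant $L$. As in \cite{OY}, put
$$\phi(x)=\inf\{\Phi(v):\ v\in X,\ Tv=x\},\qquad x\in\R^d.$$
This function is nonnegative, finite and convex, and hence continuous. Let
$f=\sum_kx_k\mathbf 1_{A_k}$ be an $\R^d$-valued step function, and let
$g=\sum_kv_k\mathbf 1_{A_k}$ with $Tv_k=x_k$. Then $\HT f=T\HT g$, so
$$\int_\T\psi(\HT f)\ud\mu\leq\int_\T\Psi(\HT g)\ud\mu\leq C\sum_k\Phi(v_k)\mu(A_k).$$
Taking the infimum over the $v_k$, we obtain $|\HT_{\R^d}|_{\phi,\psi}\leq C$.

The local martingales $TM$ and $TN$ are orthogonal and $TN\wds TM$, because
$v\mapsto\xi\cdot Tv$ belongs to $X^*$ for each $\xi\in\R^d$. Since
$\phi\circ T\leq\Phi$, it is enough to prove
\begin{equation}\label{eq:goal}
 \E\psi(TN_t)\leq C\sup_{\tau\leq t}\E\phi(TM_\tau).
\end{equation}

\emph{Step 2. Smoothing.}
Let $U$ be the function from Theorem \ref{thm:U}, and let $\rho$ be a smooth probability
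density supported in the unit ball of $\C^d$. For $0<\eps<1$, put
$$W(z)=\int_{\C^d}U\big((1-\eps)z+\eps w\big)\rho(w)\ud w.$$
This function is smooth, and it inherits from $U$ the inequality \eqref{eq:psh} and the
concavity in $y$. Since $\phi((1-\eps)x+\eps u)\leq\phi(x)+\eps\phi(u)$, the bounds
\eqref{eq:size} give
\begin{equation}\label{eq:W}
 W(x+iy)-W(x_0)\leq C\phi(x)-\psi((1-\eps)y)+K\eps,\qquad x_0,x,y\in\R^d,
\end{equation}
where $K=2L+C\max_{|u|\leq1}\phi(u)$.

\smallskip

\emph{Step 3. It\^o's formula.}
Apply \eqref{eq:ito} to $W$ and $Z=TM+iTN$, and use Lemmas \ref{lem:cone} and
\ref{lem:trace}. The process $Z$ jumps only in the variable $x$, in which $W$ is convex,
so the sum over jumps is nonnegative. The integral against $[Z]^c$ is the pathwise limit
of the Riemann sums
$$\sum_k\tr\Big(D^2W(Z_{t_k})\big([Z]^c_{t_{k+1}}-[Z]^c_{t_k}\big)\Big),$$
whose terms are all nonnegative. Hence, almost surely, $R_s\leq W(Z_s)-W(Z_0)$ for all
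$s\geq0$. Since $Z_0\in\R^d$, it follows from \eqref{eq:W} that
$$\psi((1-\eps)TN_s)\leq C\phi(TM_s)+K\eps-R_s,\qquad s\geq0.$$
Let $(\sigma_k)_{k\geq1}$ be a localizing sequence for $R$. Putting $s=t\wedge\sigma_k$
and taking expectations, we get
$$\E\psi\big((1-\eps)TN_{t\wedge\sigma_k}\big)\leq C\sup_{\tau\leq t}\E\phi(TM_\tau)+K\eps.$$
Let $k\to\infty$ and then $\eps\to0$. Fatou's lemma gives \eqref{eq:goal}.
\end{proof}

The sharpness is proved by the usual argument with Brownian motion, as in \cite{OY}.

\begin{proof}[Proof of the sharpness]
Suppose that \eqref{eq:main} holds with a constant $C'$ for bounded continuous
martingales, and let $f:\T\to X$ be a step function. Let $u$ and $v$ be the Poisson
integrals of $f$ and $\HT f$. They take values in a finite-dimensional subspace of $X$,
the function $u$ is bounded, and $v(0)=0$. Fix $0<r<1$, and let $B$ be a planar Brownian
motion started at $0$ and stopped on the circle of radius $r$. Then $M=u(B)$ and
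$N=v(B)$ are bounded continuous martingales. For each $x^*\in X^*$, the Cauchy--Riemann
equations show that the gradients of $\langle u,x^*\rangle$ and $\langle v,x^*\rangle$
are perpendicular and have the same length. So $M$, $N$ are orthogonal and $N\wds M$.
Letting $t\to\infty$ in \eqref{eq:main} gives
$$\int_\T\Psi(v(r\zeta))\ud\mu(\zeta)\leq C'\int_\T\Phi(u(r\zeta))\ud\mu(\zeta).$$
Now let $r\to1$, using Fatou's lemma on the left and bounded convergence on the right.
We obtain $\int\Psi(\HT f)\ud\mu\leq C'\int\Phi(f)\ud\mu$, and therefore $C'\geq C$.
\end{proof}

\begin{remark}\label{rem:local}
The supremum in \eqref{eq:local} cannot be omitted for general local martingales. Take
$X=\R$ and $\Phi(x)=\Psi(x)=x^2$, so that $C=1$. Let $B$ be a planar Brownian motion
started at $(1,0)$, and let $\sigma$ be the first time it hits the vertical axis. Put
$A_t=\sigma\wedge\frac{t}{1-t}$ for $t<1$ and $A_t=\sigma$ for $t\geq1$. This time-change
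is finite and continuous, so $(M_t,N_t)=B_{A_t}$ is a continuous local martingale in the
time-changed filtration, with $[M]=1+A$, $[N]=A$ and $[M,N]=0$. Thus $M$, $N$ are
orthogonal and $N\wds M$. However, $M_1=0$, while $N_1$ has the Cauchy distribution. In
\cite{OY} the supremum is removed by Lemma 3.4 of that paper, whose proof applies
optional sampling to $M$ and so requires a true martingale.
\end{remark}

\section{An application}\label{sec:appl}

It is pointed out in \cite[Remark 3.14]{OY}, with the details left to the reader, that
$\Phi$ need not be convex if $X$ is finite-dimensional. The above proof shows that the
restriction on the dimension is unnecessary.

\begin{theorem}
If $M$ is a martingale, then \eqref{eq:main} remains true when the convexity of $\Phi$
is dropped from the assumptions of Theorem \ref{thm:main}.
\end{theorem}

\begin{proof}
Define $T$, $\psi$ and $\phi$ as in Step 1. The inequality for step functions obtained
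there is unaffected. If $T'$ is a linear right inverse of $T$, then
$\phi(x)=\inf_{v\in\ker T}\Phi(T'x+v)$, so $\phi$ is upper semicontinuous and locally
bounded. Theorem \ref{thm:U} holds for such $\phi$. Indeed, by the reverse Fatou lemma,
each $V_P$ is upper semicontinuous. The same lemma justifies the three approximations in
that proof (by step functions, by rational polynomials and by Fej\'er means), since each
of them needs only an upper bound for the upper limit of the integrals of $V$.

Take $\rho$ radial and put $U^\eps(z)=\int U(z+\eps w)\rho(w)\ud w$. Then $U^\eps\geq U$
by \eqref{eq:psh}, and so $U^\eps\to U$ pointwise as $\eps\to0$, by upper
semicontinuity. Each $U^\eps$ is convex in $x$ by Lemma \ref{lem:trace}, and hence so is
$U$. Consequently, \eqref{eq:size} remains valid when $\phi$ is replaced by its greatest
convex minorant $\phi_0\geq0$. Steps 2 and 3 for $\phi_0$, followed by Jensen's
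inequality, give
$$\E\Psi_n(N_t)\leq C\,\E\phi_0(TM_t)\leq C\,\E\Phi(M_t).$$
It remains to let $n\to\infty$.
\end{proof}

\end{document}
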